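# On Eliminating Cuts by Replacement in G-Forum

Claude

*Autonomous unpublished manuscript*

**Abstract** *G-Forum is a two-rule presentation of first order linear logic, due to Bruscoli and Guglielmi, whose main theorem is cut elimination. We give a short proof of this theorem. Say that a context replaces a goal if it can be put in the place of that goal in the left rule. An induction on proofs, with one case per rule, shows that replacement preserves provability. A separate induction on goals, with a single case, shows that a context replaces every goal it proves. Both cut rules are then admissible at once. No cut is permuted, no case depends on whether the cut formula is principal, and no preliminary lemma on weakening, contraction or substitution is required. The argument is constructive and stays inside G-Forum.*

## 1 Introduction

Forum [6] is Miller's presentation of linear logic as a logic programming language. Bruscoli and Guglielmi [2] restrict its formulae to *goals* and group its inferences into two large rules, $\mathsf{G_L}$ and $\mathsf{G_R}$. The resulting system, G-Forum, still expresses all of first order linear logic. Their main result [2, Th. 4.4.1] is that a linear and a classical cut rule can be eliminated from it. Since the theorem is meant as a test of the two rules, they prove it without going back to Forum or to Girard's calculus [4]. Their proof adds two auxiliary rules, makes three passes over the derivation, and uses seven lemmas with eighteen cases.

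Two general methods offer shorter arguments. The first is Pfenning's structural induction [10], which on focused proofs becomes hereditary substitution [11, 14]. Zeilberger [15] uses it for big-step rules, and Miller [7] gives a direct proof in this tradition for Forum. Applied directly to G-Forum, it needs weakening, contraction and substitution of terms as preliminary facts. One then runs a lexicographic induction for the two cuts together, and asks at each left rule whether the cut formula is the selected one. The second method is Okada's phase semantics [8, 9] (see [12] for a recent account). There one interprets formulae by recursion, proves soundness of all rules including cuts, and relates the interpretation to cut-free provability by a simultaneous induction in two directions.

The proof in this paper needs less than either. It rests on one non-recursive definition: a context *replaces* a goal if $\mathsf{G_L}$ remains admissible with that context in the place of the goal. A hypothesis replaces itself, so we can replace *all* hypotheses of a sequent simultaneously, and then it does not matter which one a rule selects. The induction on proofs makes no mention of cuts or of the size of formulae, and it is finished before the induction on formulae begins.

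Several ingredients are borrowed. Substituting a context for the ancestors of a cut formula goes back to Curry [3] and Belnap [1]. Lemma 3.1.4 has the form of an adequacy lemma for logical relations or realisability [5, 13], with the usual Kripke quantification over larger contexts. The contexts replacing a goal are akin to the closure of a hypothesis in Okada's syntactic model. The closest syntactic argument is Zeilberger's, in which a substitution principle and a reduction principle are proved by mutual induction; our two lemmas correspond to them. What we add is the choice of a relation that breaks this mutual dependence and absorbs the structural lemmas.

Sect. 2 defines the system, and Sect. 3 contains the whole proof. No result from the literature is used.

## 2 The System G-Forum

This section presents the system of [2] in a more compact notation.

**2.1 Notation** Multisets are finite, and their union is $\uplus$. We write $\Psi\sqsubseteq\Phi$ when every element of $\Psi$ occurs in $\Phi$, regardless of multiplicities. Formulae are first order and are identified up to $\alpha$-conversion. Substitutions $\sigma$ of terms for variables avoid capture, and they act elementwise on multisets and tuples.

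**2.2 Definition** *Goals* $G,H$ and *clauses* $\delta$ are generated from atoms $a$ by

$$G ::= \forall\vec x.(\delta_1\mathbin{\&}\cdots\mathbin{\&}\delta_h),$$

$$\delta ::= G_1\Rightarrow\cdots\Rightarrow G_m\Rightarrow H_1\multimap\cdots\multimap H_n\multimap a_1\mathbin{⅋}\cdots\mathbin{⅋}a_k,$$

where $h,m,n,k\geqslant0$ and $\vec x$ may be empty. The empty $\&$ is $\top$ and the empty $⅋$ is $\bot$. Whenever a clause is called $\delta$, its parts are named as above, and $\mathsf{hd}(\delta)$ is the multiset of $a_1,\dots,a_k$. The *instances* of $G$ are the clauses $\delta_l[\vec t/\vec x]$, for $1\le l\le h$ and any terms $\vec t$. The *size* of a goal is the number of occurrences of $\Rightarrow$ and $\multimap$ in it.

If $\delta$ is an instance of $G$, then $\delta\sigma$ is an instance of $G\sigma$, and the goals $G_j$ and $H_i$ of $\delta$ have smaller size than $G$.

**2.3 Definition** A *store* $U=(\Gamma,\Lambda)$ consists of a multiset $\Gamma$ of goals and a multiset $\Lambda$ of atoms. A *state* $S=[\Psi;U]$ consists of a multiset $\Psi$ of goals, the *classical context*, and a store. Stores and states are added by componentwise multiset union, written $+$. The empty store is $0$. Used as stores, $G$ and $\Lambda$ stand for $(\{G\},\varnothing)$ and $(\varnothing,\Lambda)$. The *state of a clause* is

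$$\langle\delta\rangle=[\,G_1,\dots,G_m\,;\ H_1+\cdots+H_n+\mathsf{hd}(\delta)\,].$$

A *sequent* is an expression $S\vdash\Xi$, where $\Xi$ is a goal or is empty; the empty $\Xi$ is written as a dot.

Thus $[\Psi;(\Gamma,\Lambda)]\vdash\Xi$ is the sequent written $\begin{bmatrix}\Psi\\ \Gamma\end{bmatrix}\vdash\begin{bmatrix}\Xi\\ \Lambda\end{bmatrix}$ in [2].

**2.4 Definition** The state $[\Psi;U]$ *offers* $G$ if either $U=G$, or $U=0$ and $G\in\Psi$. System G-Forum has the rule

$$\mathsf{G_R}\ \frac{S+\langle\delta_1\rangle\vdash\cdot\qquad\cdots\qquad S+\langle\delta_h\rangle\vdash\cdot}{S\vdash\forall\vec x.(\delta_1\mathbin{\&}\cdots\mathbin{\&}\delta_h)},$$

where no variable of $\vec x$ is free in $S$, and the rule

$$\mathsf{G_L}\ \frac{[\Psi;0]\vdash G_1\ \ \cdots\ \ [\Psi;0]\vdash G_m\qquad[\Psi;U_1]\vdash H_1\ \ \cdots\ \ [\Psi;U_n]\vdash H_n}{[\Psi;\,U+U_1+\cdots+U_n+\mathsf{hd}(\delta)]\vdash\cdot},$$

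where $[\Psi;U]$ offers a goal $G$ and $\delta$ is an instance of $G$.

The two ways of offering $G$ are the two forms of $\mathsf{G_L}$ in [2]. The renaming of eigenvariables that appears there in $\mathsf{G_R}$ is performed here by $\alpha$-conversion.

**2.5 Definition** The *linear* and *classical cut* rules are

$$\bowtie_{\mathsf L}\ \frac{S\vdash G\qquad[\varnothing;G]+S'\vdash\Xi}{S+S'\vdash\Xi}
\qquad\text{and}\qquad
\bowtie_{\mathsf C}\ \frac{S\vdash G\qquad[G;0]+S'\vdash\Xi}{S+S'\vdash\Xi},$$

where in $\bowtie_{\mathsf C}$ the store of $S$ must be $0$. Adding them to G-Forum gives G-Forum$^{\bowtie_{\mathsf L},\bowtie_{\mathsf C}}$.

## 3 Cut Elimination

From now on, to assert $S\vdash\Xi$ is to say that this sequent has a proof in G-Forum, hence one without cuts.

### 3.1 Replacement in Proofs

We first extend relations between states and goals to relations between states.

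**3.1.1 Definition** Let $\rhd$ be a relation between states and goals. We write

$$[\Phi;V]\ \rhd\ [\Psi;\,H_1+\cdots+H_n+\Lambda]$$

when the following two conditions hold:

1) $[\Phi;0]\rhd G$ for every $G\in\Psi$;

2) $V=V_1+\cdots+V_n+\Lambda$ for some stores $V_i$ such that $[\Phi;V_i]\rhd H_i$.

Taking $\vdash$ for $\rhd$, rule $\mathsf{G_L}$ says this: if $[\Psi;U]$ offers $G$ and $\delta$ is an instance of $G$, then $[\Psi;V]\vdash\langle\delta\rangle$ implies $[\Psi;U+V]\vdash\cdot$. We turn this property into a definition.

**3.1.2 Definition** The state $[\Phi;U]$ *replaces* $G$, written $[\Phi;U]\Vdash G$, if for every $\Phi'\sqsupseteq\Phi$, every instance $\delta$ of $G$ and every store $V$,

$$[\Phi';V]\vdash\langle\delta\rangle\quad\text{implies}\quad[\Phi';U+V]\vdash\cdot\,.$$

The relation $T\Vdash S$ between states is then given by 3.1.1.

**3.1.3 Proposition**

a) *If $[\Phi;V]\Vdash[\Psi;U_1+\cdots+U_r+\Lambda]$, then $[\Phi;0]\Vdash[\Psi;0]$, and $V=V_1+\cdots+V_r+\Lambda$ for some stores $V_i$ with $[\Phi;V_i]\Vdash[\Psi;U_i]$.*

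b) *If $[\Phi;V]\Vdash S$ and $\Phi\uplus\Psi\sqsubseteq\Phi'$, then $[\Phi';V+U]\Vdash S+[\Psi;U]$ for every store $U$. In particular, $T\Vdash S$ implies $T+S'\Vdash S+S'$.*

**Proof** a) Take the decomposition of $V$ given by 3.1.1, and collect in $V_i$ the summands that correspond to the goals and atoms of $U_i$.

b) By 3.1.2, replacement persists when the classical context grows, so $[\Phi';V]\Vdash S$. By $\mathsf{G_L}$, a state replaces any goal it offers. Hence $[\Phi';0]\Vdash G$ for every $G\in\Psi$, and $[\Phi';H]\Vdash H$ for every goal $H$ of $U$. Add these summands $H$, and the atoms of $U$, to the decomposition of $V$. □

**3.1.4 Lemma** *If $S\vdash\Xi$ and $T\Vdash S\sigma$, then $T\vdash\Xi\sigma$.*

**Proof** By induction on the proof of $S\vdash\Xi$, for all $T$ and $\sigma$. We consider its last rule; the basis cases are the rule instances without premises.

1) $\mathsf{G_R}$. Here $\Xi=\forall\vec x.(\delta_1\mathbin{\&}\cdots\mathbin{\&}\delta_h)$, with $\vec x$ not free in $S$. Choose distinct variables $\vec y$ that are free neither in $T$ nor in $\Xi\sigma$. Let $\tau$ send $\vec x$ to $\vec y$ and agree with $\sigma$ elsewhere. Then $S\tau=S\sigma$ and $\Xi\sigma=\forall\vec y.(\delta_1\tau\mathbin{\&}\cdots\mathbin{\&}\delta_h\tau)$. By 3.1.3 b), for each $l$,

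$$T+\langle\delta_l\tau\rangle\ \Vdash\ (S+\langle\delta_l\rangle)\tau .$$

The induction hypothesis gives $T+\langle\delta_l\tau\rangle\vdash\cdot$, and $\mathsf{G_R}$ gives $T\vdash\Xi\sigma$.

2) $\mathsf{G_L}$. With the names of 2.4, $S=[\Psi;U+U_1+\cdots+U_n+\mathsf{hd}(\delta)]$ and $\Xi$ is empty. By 3.1.3 a) we can write $T=[\Phi;W+V]$ with $V=V_1+\cdots+V_n+\mathsf{hd}(\delta\sigma)$, where

$$[\Phi;0]\Vdash[\Psi;0]\sigma,\qquad[\Phi;V_i]\Vdash[\Psi;U_i]\sigma,\qquad[\Phi;W]\Vdash[\Psi;U]\sigma .$$

By the first two relations, the induction hypothesis applies to all the premises. It gives $[\Phi;0]\vdash G_j\sigma$ for every $j$ and $[\Phi;V_i]\vdash H_i\sigma$ for every $i$, so that

$$[\Phi;V]\vdash\langle\delta\sigma\rangle .$$

The third relation gives $[\Phi;W]\Vdash G\sigma$. This is condition 2 of 3.1.1 if $U=G$, and it is condition 1 if $U=0$ and $G\in\Psi$, because then $W=0$. Since $\delta\sigma$ is an instance of $G\sigma$, Def. 3.1.2 yields $[\Phi;W+V]\vdash\cdot$. □

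### 3.2 Replacement of Provable Goals

**3.2.1 Lemma** *If $S\vdash G$, then $S\Vdash G$.*

**Proof** By induction on the size of $G$, for all $S=[\Psi;U]$. A proof of $S\vdash G$ can only end in $\mathsf{G_R}$. So $G=\forall\vec x.(\delta_1\mathbin{\&}\cdots\mathbin{\&}\delta_h)$, with $\vec x$ not free in $S$, and $S+\langle\delta_l\rangle\vdash\cdot$ for every $l$.

To verify 3.1.2, take $\Phi\sqsupseteq\Psi$, an instance $\delta_l\sigma$ of $G$, where $\sigma=[\vec t/\vec x]$, and a store $V$ such that $[\Phi;V]\vdash\langle\delta_l\sigma\rangle$. All goals in $\langle\delta_l\sigma\rangle$ are smaller than $G$, so the induction hypothesis turns this into $[\Phi;V]\Vdash\langle\delta_l\sigma\rangle$. By 3.1.3 b), and because $S\sigma=S$,

$$[\Phi;U+V]\ \Vdash\ S+\langle\delta_l\sigma\rangle=(S+\langle\delta_l\rangle)\sigma .$$

Lemma 3.1.4 gives $[\Phi;U+V]\vdash\cdot$, as required. □

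### 3.3 The Cut Elimination Theorem

**3.3.1 Theorem** *Every sequent provable in* G-Forum$^{\bowtie_{\mathsf L},\bowtie_{\mathsf C}}$ *is provable in* G-Forum.

**Proof** By removing topmost cuts one at a time, it suffices to treat a cut whose premises have cut-free proofs. So suppose $S\vdash G$ and $C+S'\vdash\Xi$, where either $C=[\varnothing;G]$, or $C=[G;0]$ and the store of $S$ is $0$. By Lemma 3.2.1, $S\Vdash G$, and in both cases this means $S\Vdash C$. By 3.1.3 b), $S+S'\Vdash C+S'$. Lemma 3.1.4, with the identity substitution, gives $S+S'\vdash\Xi$. □

**3.3.2 Remark** The auxiliary rules of [2] are eliminated by the same argument. For the generalised classical cut, take $C=[G,\dots,G;0]$ with any number of copies of $G$. For contraction, apply 3.1.3 b) to $[\varnothing;0]\Vdash[\varnothing;0]$, which gives $[\Phi;U]\Vdash[\Psi;U]$ whenever $\Psi\sqsubseteq\Phi$. Contraction, weakening and closure under substitution are therefore all special cases of Lemma 3.1.4.

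**3.3.3 Remark** The proof describes a procedure. Evidence for $[\Phi;U]\Vdash G$ is a function that takes $\Phi'$, $\delta$, $V$ and cut-free proofs witnessing $[\Phi';V]\vdash\langle\delta\rangle$, and returns a cut-free proof of $[\Phi';U+V]\vdash\cdot$. Lemma 3.2.1 builds such functions by recursion on $G$, and Lemma 3.1.4 applies them by recursion on a proof. Every derivation constructed along the way consists of $\mathsf{G_L}$ and $\mathsf{G_R}$ inferences only.

## 4 Conclusions

We proved the cut elimination theorem of Bruscoli and Guglielmi for the full first order system and for both cuts, under their requirement that no rule finer than $\mathsf{G_L}$ and $\mathsf{G_R}$ be used. The proof consists of two plain inductions with three cases in all. Lemma 3.1.4 does the bookkeeping of contexts and variables, and Lemma 3.2.1 is the one place where the right rule is matched against the left rule.

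The gain is in the argument. We make no claim about the efficiency of the procedure, which is a form of hereditary substitution and is given by recursion rather than by local rewriting steps.
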